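\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{Exact ground states of the triangular random bond Ising model
in time $N^{9/8+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that finds an exact ground state of the $\pm J$ Ising
model on a planar triangular lattice with $N$ spins in expected time
$N^{9/8+o(1)}$, for every realization of the bonds. The best published bound
known to us is $O(N^{3/2}\log N)$. The result holds for all bounded integer
couplings, including zero, so it also covers diluted and square lattices.

The main observation is that two alternating trees of the matching algorithm
which meet at a shallow blossom can be paired at small cost. Only deep
blossoms then have to be passed from one tree to another, and a
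two-dimensional lattice has room for few of them.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The zero-temperature behavior of a disordered magnet is the solution of an
optimization problem. For Ising spins on a planar graph without a field, this
problem reduces to minimum-weight perfect matching \cite{bieche,barahona}.
Sparse reductions are known for the square lattice \cite{thomas,pardella}.
Melchert and Hartmann \cite{mh} gave one for the random bond Ising model
(RBIM) on the triangular lattice. They obtain a ground state (GS) from a
weighted matching on $O(N)$ edges, where $N$ is the number of spins.

Such instances can be solved in time $O(N^{3/2}\log N)$, by planar separators
\cite{lt,shih,liers} or by scaling \cite{dps}. Recent work on surface-code
decoding and on planar $T$-joins gives the same bound \cite{bazzi,fang}.
Unweighted matching now has an almost-linear algorithm \cite{openai}. However,
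the known reductions from the weighted problem \cite{hk,pettie} use one
unweighted matching per unit change of the dual variables. Here these
variables can reach order $\sqrt N$, which again gives the exponent $3/2$.

We lower this exponent for the model of Ref.~\cite{mh}.

\begin{theorem}\label{main}
Fix $J_0$. Consider the triangular lattice with $N=L\times L$ spins, periodic
in one direction and free in the other, with arbitrary integer couplings
$|J_{ij}|\le J_0$. There is a randomized algorithm that always returns an
exact GS and has expected running time $N^{9/8+o(1)}$.
\end{theorem}

The expectation refers only to the random choices of the algorithm. A second
run with antiperiodic boundary conditions gives the domain-wall energy. We use
three tools.
\begin{itemize}
\item A maximum-cardinality matching of a simple graph with $n$ vertices and
$m$ edges can be found, with probability at least $2/3$, in time
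$(n+m)^{1+o(1)}$ \cite{openai}.
\item A minimum-cost flow on $m$ arcs, with integer data bounded by $U$, can
be found in time $m^{1+o(1)}\log^2(2U)$ \cite{flow}.
\item Dynamic trees support links, cuts and path queries in logarithmic time
\cite{st}. In particular, the cycles in the support of a transportation plan
with $m$ arcs can be canceled in time $O(m\log m)$.
\end{itemize}
The first tool comes from a preprint. Without it, our method still gives
$O(N^{1.265})$; see section~\ref{sec:total}.

Several ideas are borrowed. Blossoms and their dual variables are due to
Edmonds \cite{edmonds,ej}. Growing them as regions of the lattice, and merging
solutions across temporary boundaries, are used in decoders
\cite{sparse,fusion}. Bounding the number of unmatched vertices by a duality
gap is standard in scaling algorithms \cite{gt}. From Ref.~\cite{openai} we
take the idea of a fractional ledger that limits the size of the explored
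region, along with the terms bin and row. The new ingredients are the pairing
of trees at shallow blossoms (Lemma~\ref{splice}) and an exploration scheme in
which only deep blossoms enter the ledger while the dual variables change.

Section~\ref{sec:alg} introduces the model and describes the algorithm.
Section~\ref{sec:res} proves the bounds, and section~\ref{sec:con} concludes.

\section{Model and Algorithm}\label{sec:alg}

\subsection{Ground states as $T$-joins}

The energy of a configuration $\sigma\in\{\pm1\}^N$ is
\[
H(\sigma)=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j .
\]
The lattice is planar. Its faces are the triangles and two boundary faces,
which we call \emph{hubs}. A face is frustrated if it has an odd number of
negative bonds. A bond is violated if $J_{ij}<0$ and its spins agree, or if
$J_{ij}\ge0$ and they differ.

A \emph{$T$-join} is an edge set whose vertices of odd degree form the set
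$T$. A set $U$ of bonds is the violated set of some configuration exactly when
it is a $T$-join of the dual graph, with $T$ the frustrated faces. In that
case $H=\mathrm{const}+2\sum_U|J_{ij}|$.

Replace each dual edge with $J_{ij}\ne0$ by a path of $2|J_{ij}|$ edges.
Replace each dual edge with $J_{ij}=0$ by a path of four edges, add its
midpoint to $T$, and switch the membership in $T$ of one endpoint. A join uses
exactly one half of this path, so using and not using the original edge cost
the same.

Call the resulting graph $G$, its distance $d$, and the elements of $T$
\emph{terminals}. We need a $T$-join of $G$ with the fewest edges. The graph
has the following properties.
\begin{itemize}
\item[(G1)] It is planar with $O(N)$ edges. All vertices except the hubs have
degree at most three.
\item[(G2)] Distances between terminals are even.
\item[(G3)] A ball of radius $\tau=O(L)$ that contains no hub has
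$\Omega(\tau^2)$ vertices.
\end{itemize}

\subsection{Walls and dual variables}

The algorithm keeps a set $W$ of \emph{wall} vertices, at which the parity
condition is suspended. A \emph{cell} is a set of non-wall vertices whose
outside neighbors all lie in $W$. We work on the terminals of one cell at a
time, and $n$ denotes the number of its vertices. The hubs stay in $W$ until
the very end.

We keep a laminar family of odd sets $S$ of terminals, including all
singletons, with integers $y_S\ge0$. The \emph{radius} of a terminal is
$r(u)=\sum_{S\ni u}y_S$, and the dual objective is $Y=\sum_Sy_S$. We require
\begin{equation}\label{feas}
\sum_{|S\cap\{u,v\}|=1}y_S\le d(u,v),\qquad r(u)\le d(u,W).
\end{equation}
A pair $u,v$ is \emph{tight} if the first inequality is an equality. For
terminals separated by the wall, the second inequality implies the first.

Let $P$ be a set of pairs of terminals, $d(P)$ its total length, and
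$\partial P$ the set of terminals that occur in it an odd number of times. By
(\ref{feas}),
\begin{equation}\label{weak}
d(P)\ge\sum_{|S\cap\partial P|\ \mathrm{odd}}y_S .
\end{equation}

Every non-singleton of the family is a \emph{blossom}: its children form an
odd cycle joined by tight pairs. Hence, for any $u\in S$, the set
$S\setminus\{u\}$ has a matching $M_u$ of tight pairs that crosses each member
of the family inside $S$ once, except for those containing $u$, which it does
not cross.

An \emph{atom} is a maximal set among the singletons and the blossoms with
$y_S>0$. An atom \emph{covers} a vertex $x$ if $d(u,x)<r(u)$ for one of its
terminals $u$. It \emph{touches} $x$ if it does not cover $x$ but equality
holds for some $u$. By (\ref{feas}), a vertex covered by one atom is neither
covered nor touched by another.

Let $\Gamma$ be the graph on the atoms in which two atoms are adjacent if they
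touch a common non-wall vertex. Its edges correspond to tight pairs. A
matching of $\Gamma$ expands to a matching $M$ of terminals that misses one
prescribed terminal in each exposed atom. If $F$ is the set of missed
terminals, then
\begin{equation}\label{slack}
d(M)+\sum_{u\in F}r(u)=Y .
\end{equation}
An exposed atom is \emph{grounded} if it touches the wall, and \emph{free}
otherwise. A cell is \emph{solved} when no atom is free.

A \emph{port} at an uncovered vertex $x$ is either an edge from a covered
vertex to $x$, or $x$ itself if it is a terminal. Each port belongs to one
atom, and each atom has a port. The atoms touching $x$ are those with a port
at $x$. A vertex of the cell carries at most four ports.

We store the ports explicitly. Each set $S$ keeps $y_S$ layers, the $i$th
listing the vertices that became covered when $y_S$ reached $i$. A newly
covered vertex inherits a terminal through one of its ports, together with a
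pointer to a shortest path from that terminal. Two ports at a vertex of the
cell thus give a tight pair and a shortest path avoiding $W$, which we keep
with the pair. Whenever the pair is tight and lies in two atoms, these atoms
touch on that path and are adjacent. The terminals of each atom are kept in a
search tree that can be split and concatenated. Changing the dual variables
then costs $O(\log n)$ per port created or destroyed.

\subsection{Steps, rounds and searches}

A \emph{tree} consists of alternating \emph{bins} and \emph{rows} joined by
edges of $\Gamma$, with every row of degree two. These are the outer and inner
nodes of Edmonds' algorithm. A row is an atom. A bin is an atom or a blossom
with $y_S=0$ made of atoms. Trees are unrooted: any atom of any bin can be
left exposed while the rest of the tree is matched. By (G2), all radii in a
tree have the same parity.

A family of disjoint trees is \emph{closed} if none of its bins touches the
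wall, and every atom adjacent to one of its bins is a row of the family. For a
closed family of trees of one parity, a \emph{step} raises $y_S$ by one on the
bins and lowers it by one on the rows.

A row that is a blossom and reaches $y_S=0$ is expanded as usual. The even arc
between its two attachments stays in the tree, and the other children are
matched in pairs. This is repeated for children that are blossoms with
$y_S=0$, unless they become bins.

\begin{lemma}\label{step}
A step preserves $y\ge0$, condition (\ref{feas}), and all tree and matching
edges. It raises $Y$ by the number of trees.
\end{lemma}
\begin{proof}
A row with $y_S=0$ would be a terminal of radius zero. Its two neighboring
bins would both touch it and so be adjacent, which closure excludes. A bin has
slack at least one toward the wall and toward every atom outside the family.
The slack between two bins is positive and even, hence at least two. The slack
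between a bin and a row does not change, and no other slack decreases. Each
tree has one more bin than rows.
\end{proof}

A \emph{round} first finds a matching of $\Gamma$ with the fewest free atoms.
To do so, take two copies of $\Gamma$, join every atom that touches the wall
to its copy, and compute a maximum matching. If the optimum has $k$ free
atoms, this matching exposes at most $2k$ vertices, while each copy has at
least $k$ free atoms. Its restriction to either copy is therefore optimal.

Next, grow Edmonds' forest from the free atoms. The forest is closed exactly
when the matching is optimal, so a failure of the matching routine is detected
and the call is repeated. Finally, make a step. In a sequence of rounds, the
first round moves only the trees of odd parity. From then on all trees have
the same parity, because $\Gamma$ has no edges between the parity classes, and
all of them move. A round takes expected time $n^{1+o(1)}$ and never increases
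the number of free atoms.

A \emph{search} grows a single tree from a free atom and makes a step whenever
the tree is closed. It ends when a bin touches the wall or another exposed
atom, which removes at least one free atom. A vertex covered by a bin stays
covered during the search. Hence only $O(n)$ ports are created, and the search
takes time $O(n\log n)$.

\subsection{The main loop}\label{sec:loop}

Draw the honeycomb dual as a brick wall. Cut it open along a path between the
hubs. Then bisect recursively across the longer side, along horizontal or
zigzag paths that end on earlier cuts, until the pieces have constant size.

Initially every vertex is in $W$ and $y=0$. We remove the interiors of the
smallest pieces from $W$, and then the cuts in reverse order. Each removal is
a \emph{merge}. It produces a cell with $n$ vertices, and the removed vertices
lie in a connected subgraph that has $g=O(\sqrt n)$ edges and meets the
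remaining wall.

Fix a small constant $\varepsilon>0$ and put $\tau=\lceil n^{1/8}\rceil$. The
new cell is solved as follows.
\begin{enumerate}
\item Run $\tau+1$ rounds.
\item While more than $\tau+1/\varepsilon$ atoms are free, run one
\emph{phase}, followed by $\lceil22\tau+6/\varepsilon\rceil+1$ rounds.
\item Remove the remaining free atoms by searches.
\end{enumerate}

\subsection{A phase}\label{sec:phase}

Let $k$ be the number of free atoms at the start of the phase. Put
\[
B=\lceil n/(\varepsilon k)\rceil,\qquad \eta=1/n .
\]
We take $\varepsilon\le1/20$, so that $B\ge20$. An atom is \emph{heavy} if it
has a terminal of radius greater than $\tau$, or more than $B/10$ ports.
Otherwise it is \emph{light}.

\paragraph{State}
A \emph{cluster} is a tree whose rows are all light. Every bin and every light
row belongs to a cluster, while heavy rows are kept separately. Initially each
free atom is a cluster.

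Atoms that are neither rows nor parts of bins are \emph{unlabeled}. They are
matched in pairs, or else they are exposed and \emph{parked}. A parked atom is
grounded or is attached to a \emph{sink}, which is an adjacent light atom that
is unlabeled and matched. Initially there are no sinks. An atom stops being a
sink when nothing is attached to it.

Each cluster keeps one \emph{record} for every heavy atom it is known to be
adjacent to, and one for every other cluster whose light rows it is known to
be adjacent to. A record lists the edges of $\Gamma$ that witness it. A record
between a cluster and a heavy row is a \emph{link}.

Work is counted by \emph{tickets} given to bins. Tickets stay with a bin when
it enters a larger bin. We write $w_C$ for the number of tickets in cluster
$C$.

A \emph{ledger} distributes an amount $B$ from each heavy row over its links.
The total received by $C$ is its \emph{load} $\ell_C$, and we require
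\[
z_C=B-\eta-\ell_C\ge0 .
\]
The \emph{value} of the ledger is $\sum_C\min(w_C,z_C)$. The \emph{reserve} of
$C$ is $z_C-\min(w_C,z_C)$.

The phase repeats the following three stages. One pass is an
\emph{iteration}. An iteration ends at once if an \emph{event} occurs, and the
phase ends after $\lceil\varepsilon k\rceil$ events.

\paragraph{Stage 1: arrangement}
Compute a ledger of maximum value $\Phi$ by a minimum-cost flow. Regard the
reserves as amounts received from one extra row, and cancel cycles. The
support of the ledger is then a forest, and each component has at most one
cluster of positive reserve.

Since $\ell_C<B$, every heavy row has degree at least two in the support. Rows
of degree two join clusters into larger trees. Rows of higher degree are
\emph{shared} and belong to no tree. For each unshared heavy row, choose as
its \emph{head} a cluster that receives at least $B/2$ from it. Clusters of
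reserve at least $B/2$ are \emph{sources}. They are the first clusters to be
\emph{reached}.

\paragraph{Stage 2: exploration}
For the reached clusters, examine each recorded heavy atom and \emph{scan}
each unchecked port of a bin. A scan marks the port as \emph{checked}, gives
one ticket to its bin, and examines the wall or the other atoms at its vertex.
The contact of a bin $a$ with the wall, or with an atom $A$ outside $a$, is
treated as follows.
\begin{itemize}
\item[(a)] For the wall or a sink, expose the touching atom of $a$ and park it
there. This is an event.
\item[(b)] If $A$ is parked or lies in a bin of another tree, augment across
the contact. If $A$ is matched to a sink, augment through $A$ and the sink to
an attached atom. These are events.
\item[(c)] If $A$ lies in another bin of the same tree, form a blossom. The
clusters on its cycle merge into one reached cluster.
\item[(d)] If $A$ is any other unlabeled atom, it becomes a row and its mate
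becomes a bin. If $A$ is light, both join the cluster of $a$, and $a$ gets one
ticket per port of $A$. If $A$ is heavy, record both links. The mate then
forms a new reached cluster, which receives $B$ from $A$ and is its head.
\item[(e)] If $A$ is a row, record the contact. If $A$ is heavy and unshared,
its head becomes reached.
\end{itemize}
Whenever a heavy atom enters a bin, all records at that atom are examined
before anything else, and each is dropped once examined.

Ports of an atom that enters a bin start unchecked. A checked port becomes
unchecked if a new port appears at its vertex, or if a light row at that
vertex ceases to be a row. In the latter case the recorded contact with that
row is withdrawn.

Once $B/10$ tickets have been issued, we complete the current scan and end the
iteration. A scan issues at most $1+3B/10$ tickets, so an iteration issues at
most $B/2-1$. If the exploration runs out of work earlier, we go on to
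stage~3.

\paragraph{Stage 3: step}
Let $R$ be the set of reached clusters. For a set $X$ of clusters, let
$\rho(X)$ be the number of heavy rows linked to $X$. By a minimum cut, find
$Z\subseteq R$ maximizing
\[
f(Z)=B\bigl(|Z|-\rho(Z)\bigr)-\sum_{C\in Z}(3w_C+\eta).
\]
Divide $Z$ and its linked rows into trees as in Lemma~\ref{divide} below. The
proof of Lemma~\ref{pot} arranges the other clusters into trees and shared
rows.

Suppose that a tree of $Z$ has a recorded contact with a light row $A$ of
another tree. In each of the two trees, expose an atom adjacent to $A$. Make
$A$ a sink and attach both atoms to it. This is an event.

Otherwise, make a step with the larger parity class of the trees of $Z$.
Discard all records that involve the moved trees. Cut these trees into
clusters at the rows that are now heavy, and record the tree edges at those
rows as links. All their ports are new and unchecked.

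\paragraph{After an event}
The one or two trees involved are \emph{dissolved}. They are matched so as to
expose the required atoms, their bins are expanded into atoms, and their
labels, records and tickets are discarded.

In the support forest, at most one shared row is adjacent to two given trees.
If such a row is left with a single neighboring tree, we match it to that tree
and dissolve both. Every other shared row keeps at least two neighboring
trees.

\section{Results}\label{sec:res}

\subsection{Geometric bounds}

\begin{lemma}\label{gap}
During a merge, $Y$ increases by at most $g$. After the first $\tau+1$ rounds,
at most $g/\tau$ atoms are free.
\end{lemma}
\begin{proof}
Before the merge, every exposed atom touches the old wall. Take shortest paths
for the matched pairs, and from each exposed atom to the old wall. By
(\ref{slack}) their total length is the initial value $Y_0$. Using at most $g$
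further edges, we correct the parity at the removed wall vertices.

The resulting edge multiset contains edge-disjoint paths that join each
terminal of the cell to another terminal or to the remaining wall. Every odd
set has a terminal that is not joined to a member of the set. So (\ref{feas})
gives $Y\le Y_0+g$ for every feasible $y$.

Each round after the first raises $Y$ by the number of free atoms, which never
increases. This gives the second claim.
\end{proof}

\begin{lemma}\label{sparse}
The graph $\Gamma$ is planar. In stages 1 and 3 there are $O(n/\tau^2+k)$
heavy atoms, clusters and records.
\end{lemma}
\begin{proof}
Replace each vertex of the cell by a $K_4$, with a corner for each incident
edge and a center for the vertex itself. This preserves planarity. Give each
atom the $K_4$'s of the vertices it covers, and the corners or centers that
correspond to its ports. These sets are disjoint. Each is connected, because
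an atom covers the paths stored with its blossom pairs. Hence $\Gamma$ is a
minor of a planar graph.

By (G3), an atom with a radius greater than $\tau$ covers $\Omega(\tau^2)$
vertices. Only $O(n/B)=O(k)$ atoms have more than $B/10$ ports. The number of
clusters minus the number of heavy rows starts at $k$ and changes only at
events, where it drops by one or two. Finally, the clusters and the recorded
heavy atoms are disjoint connected subgraphs of $\Gamma$. The records
therefore form a planar graph.
\end{proof}

\subsection{Analysis of a phase}

For a set $X$ of clusters, let $h(X)$ be $|X|$ minus the number of heavy rows
all of whose links end in $X$. By Hall's theorem, the rows can be distributed
so that $B-\ell_C\ge b_C$, for given $b_C\ge0$, exactly when
\begin{equation}\label{hall}
\sum_{C\in X}b_C\le B\,h(X)\quad\text{for all }X .
\end{equation}
Thus a ledger exists exactly when $h(X)\ge1$ for all nonempty $X$. In that
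case the heavy rows can be matched to distinct clusters, so the state
represents a matching of $\Gamma$. Since $h$ is submodular, the polymatroid
rank formula gives
\begin{equation}\label{rank}
\Phi=\min_X\Bigl[B\,h(X)-\eta|X|+\sum_{C\notin X}w_C\Bigr].
\end{equation}

\begin{lemma}\label{divide}
In stage 3, the set $Z$ and its linked rows can be divided into
$|Z|-\rho(Z)$ trees with at most $2B/3$ tickets each. If no event occurs,
these trees form a closed family.
\end{lemma}
\begin{proof}
For $X\subseteq Z$, the inequality $f(Z)\ge f(Z\setminus X)$ is condition
(\ref{hall}) for the links ending in $Z$, with $b_C=3w_C+\eta$. Compute such a
distribution and make its support a forest. Every row has degree at least two.

The rows of degree two join the clusters into pieces. On a piece,
$\sum(B-\ell_C)\le B$, so it has at most $B/3$ tickets. Root each component of
the forest at a cluster, and let every row of higher degree join two of its
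child pieces. A piece has at most one parent row, so each resulting tree
consists of at most two pieces.

For closure, the rules of stage 2 maintain the following invariant. A checked
port is not at the wall, and every other atom at its vertex
\begin{itemize}
\item lies in the same bin, or
\item is a light row that is recorded or lies in the same cluster, or
\item is a recorded heavy atom, or
\item lies in another bin of the same cluster and has an unchecked port at
that vertex.
\end{itemize}
Indeed, this holds after a scan. A new port, or a change in the label of a
light row, unchecks the port. When a recorded heavy atom enters a bin, its
record is examined. Then either the two clusters merge, or an event dissolves
the tree of that atom.

In stage 3 a reached cluster has no unchecked port, and all its recorded heavy
atoms are rows. So a bin of $Z$ is adjacent only to heavy rows linked to $Z$
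and to light rows. If there is no event, the light rows lie in its own tree.
\end{proof}

Each parity class of a closed family is closed, so the step in stage 3 is
valid.

\begin{lemma}\label{pot}
A ledger exists at the start of every iteration. An iteration without an event
raises $\Phi$ by at least the number of tickets it issues. An iteration with
an event lowers $\Phi$ by at most $2B+1$.
\end{lemma}
\begin{proof}
Initially there are no heavy rows. We follow the ledger of stage 1 through an
iteration. A blossom absorbs only heavy rows of degree two, so $B-\ell_C$ adds
up when clusters merge. A new cluster has load $B$.

\emph{Stage 2 without an event.} Every reached cluster is joined to a source
by a path that goes alternately from a cluster to a linked row and from that
row to its head. Blossoms preserve this property. If a row on the path is
absorbed, then so is its head, and the link from the preceding cluster is
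examined at once. As there is no event, that cluster merges with them, and the
path becomes shorter.

Send one unit along such a path for each new ticket, and $\eta$ for each new
cluster. Sending increases the amounts on the cluster-to-row links of the path
and decreases those on the row-to-head links. It raises the load of the source
and lowers that of the last cluster. In total at most $B/2$ is sent. Hence no
amount becomes negative and no source exceeds its reserve. The result is a
ledger whose value has grown by at least the number of new tickets.

\emph{Stage 3.} Keep the amounts of all rows not linked to $Z$. This does not
increase any load outside $Z$. Canceling cycles arranges that part into trees
and shared rows.

Root each tree of $Z$. Let each of its heavy rows give its parent the sum of
$w_C+\eta$ over the clusters below it, and give the remainder to its child.
This sum is at most $2B/3+1\le B$ for the whole tree, so $z_C\ge w_C$
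throughout the tree. The value therefore does not decrease. The same
construction applies after the step, which leaves the tickets of each tree
unchanged.

\emph{An event.} Keep only the tree edges and the support links of shared
rows. On this forest the optimum value is at least $\Phi-1$, by (\ref{rank}).
Indeed, merging clusters preserves $h$ on the corresponding sets, attaching a
new row and cluster does not decrease $h$, and the new clusters contribute at
most $\eta n=1$.

Let $D$ be the set of dissolved clusters. The removed rows are exactly those
with all their links in $D$, and $h(D)\le2$. The new function is
\[
h'(X)=h(X\cup D)-h(D).
\]
By (\ref{rank}) the value falls by at most $2B$. What remains is a forest
whose rows have degree at least two, so $h'(X)\ge1$ for nonempty $X$.
Restoring the other links can only increase the optimum.
\end{proof}

\begin{lemma}\label{tickets}
A phase issues at most $c\,\varepsilon kB=O(n)$ tickets, where $c$ does not
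depend on $\varepsilon$. It creates $O(n)$ ports.
\end{lemma}
\begin{proof}
At the end of any iteration, let $I$ be the number of tickets issued so far
and $\Lambda$ the number discarded. Since $\Phi\le I-\Lambda$, Lemma~\ref{pot}
gives
\begin{equation}\label{lost}
\Lambda\le I-\Phi\le3B\lceil\varepsilon k\rceil\le6\varepsilon kB .
\end{equation}

A step covers a vertex only after a port at that vertex has been scanned. The
vertex stays covered until the ticket for that scan is discarded. So vertices
are covered at most $n+\Lambda$ times and uncovered at most $2n+\Lambda$
times. The total number $p$ of ports that ever exist is thus $O(n+\Lambda)$.

A port is scanned for the first time once for each period that its atom spends
in a bin. It is charged in rule (d) once each time its atom is made a light
row. Before either charge recurs, the previous ticket has been discarded. Each
of these two kinds therefore accounts for at most $p+\Lambda$ tickets.

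Any other scan is caused by a new port, or by a port of a light row that
ceases to be a row. In the second case, that port was created, or charged in
rule (d), during the same period as a row. Each cause unchecks at most three
ports. Hence $I=O(n+\Lambda)$. Now use (\ref{lost}) and
$n\le\varepsilon kB\le2n$.
\end{proof}

We fix $\varepsilon$ so small that $I+1\le kB/100$ throughout a phase.

\begin{lemma}\label{time}
A phase takes time
\[
\Bigl[n+\bigl(k+g/k\bigr)\bigl(n/\tau^2+k\bigr)\Bigr]n^{o(1)} .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{tickets}, $O(k)$ iterations end with an event or by issuing
$B/10$ tickets. All others end with a step. We show that each step moves at
least $k/4$ trees. By Lemmas~\ref{step} and~\ref{gap} there are then at most
$4g/k$ steps.

Let $k'\ge(1-2\varepsilon)k$ be the number of clusters minus the number of
heavy rows. For a component $K$ of the support in stage 1, let $s_K<B$ be its
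total reserve, and put
\[
m_K=\sum_{C\in K}\bigl(\min(w_C,z_C)+\eta\bigr).
\]
Then $\sum_Km_K\le kB/100$. Counting clusters and rows in the tree $K$ gives
\[
\frac{m_K+s_K}{B}=1+\sum_{\text{rows of }K}(\deg-2),
\]
and these numbers sum to $k'$.

It follows that $\sum(\deg-2)\le k/100$ over all rows. So there are at most
$k/100$ shared rows, and at least $k'-k/100$ components. A component without a
source has $m_K>B/2$, so there are at least $k'-3k/100$ sources.

Consider the amounts at the end of stage 2, before the sending in
Lemma~\ref{pot}. Every unshared row linked to $R$ has its head in $R$. These
heads are distinct: a cluster containing an old cluster has load below $B$,
and any other cluster receives only the amounts $0$ and $B$. A cluster
containing a source has load below $B/2$ and is not a head. Different sources
have not merged, since they lie in different components. Hence
\[
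|R|-\rho(R)\ge k'-4k/100 .
\]
The number of trees of $Z$ is at least
\[
f(Z)/B\ge f(R)/B\ge k'-7k/100\ge k/2 ,
\]
and at least half of them move.

An iteration solves $O(1)$ flow problems on the links, with data that become
polynomially bounded integers after multiplication by $n$. It examines each
record $O(1)$ times, merges duplicate records, and relinks the heavy rows in a
dynamic forest. By Lemma~\ref{sparse} this costs $(n/\tau^2+k)n^{o(1)}$.

With dynamic trees, a blossom costs $O(\log n)$ per absorbed row. Dissolving a
tree, or cutting a moved tree into clusters, costs $O(\log n)$ per atom or
port affected. Light rows are paid for by a ticket or a new port, and heavy
rows by the preceding bound. All remaining work is thus $O(\log n)$ per ticket
or port. By Lemma~\ref{tickets} it totals $O(n\log n)$.
\end{proof}

\subsection{Pairing at sinks}

Atoms attached to sinks are still unmatched when the phase ends. The next
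lemma shows that they can be paired cheaply. Its bound depends on the radii in
the sink, and not on its diameter or its number of terminals.

For a matching $M$ as in (\ref{slack}) and a set $Q$ of pairs, write
$\gamma(Q)=d(M\triangle Q)-d(M)$. This quantity is additive over disjoint sets
of pairs.

\begin{lemma}\label{splice}
Let $A$ be a matched light atom. Let $x_1,\dots,x_j$, with $j$ even, be
terminals missed by $M$, each forming a tight pair with some $u_i\in A$. There
is a set $Q$ of pairs within $A\cup\{x_1,\dots,x_j\}$ such that
$\partial Q=\{x_1,\dots,x_j\}$ and
\[
\gamma(Q)\le\sum_i r(x_i)+11\tau j .
\]
\end{lemma}
\begin{proof}
The length $d(M)$ is the sum of $y_S$ over the sets that contain no missed
terminal. Apply (\ref{weak}) to $M\triangle Q$. For a cycle $Q$ this gives
$\gamma(Q)\ge0$. For a path $Q$ with ends $v,v'\in A$ it gives
\begin{equation}\label{lower}
\gamma(Q)\ge-r(v)-r(v')\ge-2\tau .
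\end{equation}

Let $b$ be the terminal of $A$ that is matched outside $A$. The set
$M_b\triangle M_{u_i}$ consists of cycles and a possibly empty path $Q_i$ from
$u_i$ to $b$. Hence
\[
\gamma(Q_i)\le d(M_{u_i})-d(M_b)=r(b)-r(u_i)\le\tau .
\]
Every subpath of $Q_i$ has $\gamma\le5\tau$, by (\ref{lower}) applied to the
two parts that it omits.

Start with $Q_1$, and add each further $Q_i$ only up to its first meeting with
what has been built. This gives a tree containing all the $u_i$. Each addition
creates at most one segment and splits at most one. The tree therefore
consists of at most $2j$ segments, each a subpath of some $Q_i$.

Pair the $u_i$ arbitrarily and add their tree paths modulo two. The result is a
union of whole segments, so it has $\gamma\le10\tau j$. Finally add the pairs
$x_iu_i$, each of length at most $r(x_i)+\tau$.
\end{proof}

\begin{lemma}\label{progress}
A phase and the rounds that follow it reduce the number of free atoms from $k$
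to at most $(1-\varepsilon/6)k$.
\end{lemma}
\begin{proof}
Let $E=\lceil\varepsilon k\rceil$. Suppose that $a$ of the events are
augmentations or groundings. The phase then ends with a matching $M$ that has
$k_1\le k-a$ exposed atoms apart from those parked at the wall. If $a\ge E/6$
we are done, so assume $a<E/6$.

Each of the other events attaches at least one atom to a sink, and each
augmentation detaches at most one. At least $E-2a$ atoms therefore remain
attached. A sink starts with two attached atoms, so at most $a$ sinks end with
exactly one. At every sink choose a largest even subset of the attached atoms.
In total this selects
\[
q\ge\tfrac23(E-3a)\ge E/3
\]
atoms.

Apply Lemma~\ref{splice} at all sinks. The sets of pairs used at different
sinks are disjoint. Let $F_1$ be the set of missed terminals that were not
selected, where an atom parked at the wall misses a terminal that touches the
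wall. By (\ref{slack}) we obtain a set $P$ of pairs such that $\partial P$
consists of all terminals outside $F_1$, and
\[
d(P)\le Y-\sum_{u\in F_1}r(u)+11\tau q .
\]

Let $Y'$ and $r'$ be the values after $t+1$ further rounds. By (\ref{weak}),
$d(P)\ge Y'-\sum_{F_1}r'(u)$. The radius of a terminal that touches the wall
cannot increase, and any other radius increases by at most $t+1$. Hence
\[
Y'-Y\le11\tau q+(t+1)(k_1-q).
\]

Suppose that more than $k_1-q/2$ atoms are still free. Then
$Y'-Y>t(k_1-q/2)$, and so
\[
tq/2<11\tau q+k_1\le11\tau q+3q/\varepsilon .
\]
This is false for $t\ge22\tau+6/\varepsilon$. Thus at most
$k_1-q/2\le k-E/6$ atoms remain free.
\end{proof}

\subsection{Total running time}\label{sec:total}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{progress}, a merge uses $O(\log n)$ phases, $O(\tau\log n)$
rounds and $O(\tau)$ searches. Every phase has $\tau\le k\le g/\tau$, by
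Lemma~\ref{gap}. Since $g=O(\sqrt n)$, Lemma~\ref{time} bounds the expected
time of the merge by
\begin{equation}\label{total}
\Bigl(\tau n+\frac{n^{3/2}}{\tau^3}\Bigr)n^{o(1)}=n^{9/8+o(1)} .
\end{equation}
Cells at the same depth of the dissection are disjoint, and there are
$O(\log N)$ depths. All merges together take expected time $N^{9/8+o(1)}$.

Now only the two hubs are in $W$. Remove one of them. The exposed atoms that
touch it, including the hub itself if it is a terminal, are pairwise adjacent.
Match them in pairs. At most one free atom remains, and one search removes it.
The degree $L$ of the hub adds only $O(L^2\log N)$ time, because a bin that
touches the hub covers it at the next step and keeps it covered.

Add modulo two the stored paths of the matched pairs, and the paths from the
exposed atoms to the last hub. By (\ref{slack}) their total length is $Y$. The
resulting edge set has the required parity at every vertex other than that
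hub. Hence it has the required parity there too, and it is a $T$-join.

Every $T$-join has at least $Y$ edges, by the argument of Lemma~\ref{gap}. Our
join is therefore minimum, and $Y=O(N)$. The violated bonds and the spins
follow in linear time.
\end{proof}

Ref.~\cite{openai} is used only in the rounds. There the wall around a cell is
connected, or it consists of the two hubs. The atoms that touch it thus lie on
at most two faces of $\Gamma$, and the doubled graph has genus at most one.

For graphs of bounded genus, a maximum matching can be found with high
probability in time $n^{\omega/2+o(1)}$ \cite{ms,yz}, where $\omega<2.372$ is
the matrix multiplication exponent. With this routine the first term in
(\ref{total}) becomes $\tau n^{\omega/2}$. The choice
$\tau=\lceil n^{(3-\omega)/8}\rceil$ then gives the expected time
$N^{3(1+\omega)/8+o(1)}=O(N^{1.265})$. Table~\ref{tab} compares the bounds.

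\begin{table}[t]
\caption{Running times for an exact GS of the $\pm J$ model, for worst-case
bonds. The last two entries are expected times.\label{tab}}
\begin{center}
\begin{tabular}{ll}
\hline\hline
Method & Time\\
\hline
Mapping of \cite{mh}, solved by \cite{dps} & $O(N^{3/2}\log N)$\\
Planar separators \cite{lt,shih,liers} & $O(N^{3/2}\log N)$\\
This work, using \cite{yz} & $O(N^{1.265})$\\
This work, using \cite{openai} & $N^{9/8+o(1)}$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusions}\label{sec:con}

We have shown that an exact GS of the planar triangular RBIM can be computed
in expected time $N^{9/8+o(1)}$. The bound holds for every sample, and hence
at every concentration of negative bonds, including the critical one. Setting
one family of bonds to zero gives the same bound for the square lattice.

The result is an asymptotic one. Its matching and flow subroutines are not
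practical at the system sizes used in simulations, and we report no numerical
results. It does not cover continuous couplings or fully periodic boundaries.

The exponent balances $\tau$ unweighted matchings against $\sqrt N/\tau$ flow
problems of size $N/\tau^2$. Maintaining the ledger dynamically, instead of
recomputing it in each iteration, is a natural route toward almost-linear
time. We leave this open.

\end{document}
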